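# Approximately Inner Flows and Pointwise Limits of Inner Derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an asymptotically inner flow on a separable, simple, unital, exact $C^*$-algebra whose generator is not a pointwise limit of inner $*$-derivations on any dense subspace. We also construct an asymptotically inner circle action whose generator is not such a limit on any core.

*2020 Mathematics Subject Classification:* 46L57; 46L55; 46L05

## 1 Introduction

The time evolution of an infinite quantum system is usually obtained as a limit of inner flows $\operatorname{Ad}e^{ith_n}$. Such flows are called approximately inner, and they have been a central topic in the theory of unbounded derivations since the work of Powers and Sakai [14]; see the monographs [4, 15]. Convergence of the flows is equivalent to graph convergence of their generators. This means that every $a$ in the domain of the limiting generator $\delta$ is a limit of elements $a_n$ with $i[h_n,a_n]\to\delta(a)$. In practice one verifies a stronger condition, namely that $i[h_n,a]\to\delta(a)$ for all $a$ in a core of $\delta$.

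The standard example is a quantum spin system with a bounded finite range interaction, where the $h_n$ are the local Hamiltonians and the local observables form a core. Sakai proved that the generator of any flow on a UHF algebra is a pointwise limit of inner derivations on a dense union of matrix subalgebras, and asked whether this union can be chosen to be a core [15, 4.5.10]. Kishimoto [8] showed that in general it cannot. His flows are inductive limits of inner flows, however, so pointwise convergence holds on another core. Later Matui and Sato [13] disproved the Powers–Sakai conjecture by finding flows on UHF algebras that are not approximately inner at all.

This leaves the question of whether the stronger condition is really stronger. Given an approximately inner flow, can the $h_n$ be chosen so that the set $\{a: i[h_n,a]\to\delta(a)\}$ is a core, or at least dense? Bratteli, Kishimoto and Robinson [3] studied this set and compared it with the cores formed from spectral subspaces, and Kishimoto returned to the subject in [10]. We know of no answer in the literature to either form of the question. An obstruction has to apply to all sequences and all subspaces, and yet it has to disappear after an arbitrarily small change of $a$ in norm.

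We answer both forms in the negative. Theorem 6.1 gives an approximately inner flow whose generator is not a pointwise limit of inner $*$-derivations on any dense subspace. It also gives a periodic one for which pointwise convergence is impossible on any core. Both flows are even asymptotically inner, that is, they are approximated by a continuous path of inner flows. The algebras are separable, simple, unital and exact, have a unique tracial state, and absorb the universal UHF algebra. By Sakai's result the first phenomenon cannot occur on a UHF algebra. We do not decide the question for nuclear algebras.

The obstruction is a moving eigenvalue. If $\delta$ is nearly inner on $y_1,\dots,y_n$, and the operators $b_j$ commute with a representation of the algebra, then the eigenvalues of $\sum_j\alpha_t(y_j)b_j$ depend slowly on $t$. We arrange that one of them has to move. Several ingredients come from earlier work. Large energy gaps in an inductive limit were used to constrain the domain of a generator by Kishimoto [8]. Simplicity is obtained from point evaluations, as by Goodearl [7] and Dadarlat [6]. The isolated eigenvalue is a version, for Voiculescu's semicircular systems [16], of the spectral gap used by Akemann and Ostrand [1].

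Section 2 contains the definitions and a motivating example, the rotation of the disk. In Section 3 we show that a flow on a cone becomes nearly inner after a diagonal embedding. Section 4 introduces the operators $b_j$, and Section 5 constructs the algebras and the flows. The main theorem is proved in Section 6. Appendix A collects the general facts about eigenvalues and commutators used there.

## 2 Commutative example

Except for ideals, all $C^*$-algebras and homomorphisms are unital. A *flow* $\alpha$ on $A$ is a strongly continuous one-parameter group of automorphisms, and its generator is denoted by $\delta$. We call $\alpha$ *periodic* if $\alpha_{2\pi}=\mathrm{id}$.

**Definition 2.1.** A flow $\alpha$ is *approximately inner* if there is a sequence of self-adjoint $h_n\in A$ such that $\operatorname{Ad}e^{ith_n}(a)\to\alpha_t(a)$, uniformly for $|t|\le1$, for every $a\in A$. It is *asymptotically inner* [9] if the sequence can be replaced by a norm continuous path indexed by $[1,\infty)$.

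**Definition 2.2.** The generator $\delta$ is *approximately inner on a subspace* $\mathcal V\subset\operatorname{dom}\delta$ if there is a net of self-adjoint $h_\iota\in A$ such that $i[h_\iota,a]\to\delta(a)$ in norm for every $a\in\mathcal V$.

In that case convergence also holds for $a^*$, and so for the real part of $a$. We do not require the flows $\operatorname{Ad}e^{ith_\iota}$ to converge.

**Example 2.3.** Let $\mathbb D$ be the closed unit disk. The rotation flow on $C(\mathbb D)$ is not approximately inner, since the algebra is commutative. It does have approximate matrix models. For even $k$ define operators on $\mathbb C^k$ by
$$Se_l=\sin(\pi l/k)\,e_{l+1},\qquad Ke_l=le_l,\qquad 1\le l\le k,$$
where $Se_k=0$. Then
$$\|S\|=1,\qquad \|[S^*,S]\|\le\pi/k,\qquad e^{isK}Se^{-isK}=e^{is}S.$$

By Lin's theorem [12], a contractive matrix whose self-commutator is small enough is as close as we wish to a normal matrix, uniformly in the dimension. For weighted shifts this goes back to Berg [2].

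**Lemma 2.4.** *For every $\eta\in(0,1)$ there are $k$, a contraction $C=\operatorname{diag}(z_1,\dots,z_k)$ with $z_1=1$, and a self-adjoint $K\in M_k$ with integer spectrum, such that*
$$\|e^{isK}Ce^{-isK}-e^{is}C\|\le\eta,\qquad s\in\mathbb R.$$

*Proof.* For large even $k$ choose a normal $C'$ with $\|C'-S\|\le\eta/4$, and let $z$ be an eigenvalue of $C'$ of maximal modulus. Then $\big||z|-1\big|\le\eta/4$, so $C'/|z|$ is within $\eta/2$ of $S$ and satisfies the inequality. So does $C=C'/z$. It remains to change the orthonormal basis. ∎

Thus the rotation is nearly inner on the function $z\mapsto zC$. The eigenvalues of $\operatorname{Re}(zC)$ move when $z$ is rotated, while those of the nearby function $\operatorname{Re}(zS)$ do not. Small off-diagonal entries can therefore stop the eigenvalues, and our aim is to make such entries expensive in the graph norm. Adding a large diagonal Hamiltonian does not achieve this over the disk, because its effect can be cancelled by powers of the central function $z/|z|$. We will replace $z$ by a free family for this reason.

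## 3 Cones

Let $\gamma$ be a flow on a $C^*$-algebra $B$. It acts pointwise on the unitized cone
$$\operatorname{Cone}(B)=\{f\in C([0,1],B): f(0)\in\mathbb C1\}.$$
For $r\in[0,1]$ and $t\in\mathbb R$ define an endomorphism of the cone by
$$\theta_{r,t}(f)(u)=\gamma_t(f(ru)).$$
We have $\theta_{r,t}\theta_{r',t'}=\theta_{rr',t+t'}$, $\theta_{1,t}=\gamma_t$ and $\theta_{0,t}(f)=f(0)$.

**Proposition 3.1.** *Let $D=\operatorname{Cone}(B)$, let $F\subset D$ be finite and let $\varepsilon>0$. There are a homomorphism*
$$\Phi\colon D\to D\otimes M_k,\qquad \Phi(f)=\operatorname{diag}\big(\theta_{r_1,t_1}(f),\dots,\theta_{r_k,t_k}(f)\big),$$
*with $(r_1,t_1)=(1,0)$, and a self-adjoint $K\in M_k$, such that*
$$\|\operatorname{Ad}(1\otimes e^{itK})\Phi(f)-\Phi(\gamma_t(f))\|\le\varepsilon,\qquad f\in F,\ |t|\le1.$$
*If $\gamma$ is periodic, then $K$ can be chosen with integer spectrum.*

*Proof.* For a parameter $\ell\ge1$ define $\tilde f\colon\mathbb D\to D$ by
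$$\tilde f(re^{i\phi})=\theta_{r\cos(\phi/2),\,\ell\phi}(f),\qquad -\pi\le\phi\le\pi.$$
The right-hand side equals $f(0)$ for $r=0$ and for $\phi=\pm\pi$, so $\tilde f$ is well defined and continuous. If $\omega_f$ is the modulus of continuity of $f$, then
$$\|\tilde f(e^{it/\ell}z)-\gamma_t(\tilde f(z))\|\le2\omega_f(1/\ell),\qquad |t|\le1.\tag{3.1}$$
Indeed, let $z=re^{i\phi}$. If $\phi+t/\ell\in[-\pi,\pi]$, the two terms have the same time parameter, and their radial parameters differ by at most $1/\ell$. Otherwise both radial parameters are at most $1/\ell$, and both terms are within $\omega_f(1/\ell)$ of $f(0)$.

Fix $\ell$ so that the bound in (3.1) is at most $\varepsilon/2$ for $f\in F$. If $\gamma$ is periodic, take instead $\ell=1$ and $\tilde f(re^{i\phi})=\theta_{r,\phi}(f)$, for which the left-hand side of (3.1) vanishes.

For a normal contraction $Z\in M_k$ the spectral theorem defines $\tilde f(Z)\in D\otimes M_k$. Approximate $\tilde f$ uniformly by polynomials in $z,\bar z$ with coefficients in $D$. This gives $\eta\in(0,1)$, independent of $k$, such that $\|\tilde f(Z)-\tilde f(Z')\|\le\varepsilon/2$ whenever $f\in F$ and $Z,Z'$ are normal contractions with $\|Z-Z'\|\le\eta$.

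Take $C$ and $K$ from Lemma 2.4 and put $\Phi(f)=\tilde f(C)$. Then
$$\operatorname{Ad}(1\otimes e^{itK/\ell})\Phi(f)=\tilde f\big(e^{itK/\ell}Ce^{-itK/\ell}\big)$$
is within $\varepsilon/2$ of $\tilde f(e^{it/\ell}C)$. The latter is within $\varepsilon/2$ of $(\gamma_t\otimes\mathrm{id})\Phi(f)=\Phi(\gamma_t(f))$. So $K/\ell$ is the required matrix. ∎

A *covariant matrix representation* of $(B,\gamma)$ is a homomorphism $\rho\colon B\to M_d$, together with a self-adjoint $Q\in M_d$ such that $\rho\circ\gamma_t=\operatorname{Ad}e^{itQ}\circ\rho$. In the periodic case we also require $Q$ to have integer spectrum. Adding an integer, we can always assume $Q\ge0$.

The next result will let us combine simplicity with exactness. It is in the spirit of the quasi-diagonal flows of Kishimoto and Robinson [11].

**Proposition 3.2.** *Let $\gamma$ be a flow on a separable exact $C^*$-algebra $B_0$. Then $(B_0,\gamma)$ is an equivariant quotient of a flow on a separable exact $C^*$-algebra $B$ that has a separating family of covariant matrix representations. The flow on $B$ can be chosen periodic if $\gamma$ is periodic.*

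*Proof.* The algebra $D_0=\operatorname{Cone}(B_0)$ is exact, and it is quasidiagonal by Voiculescu's theorem [17]. Thus it has unital completely positive maps into matrix algebras that are multiplicative and isometric on a given finite set, up to a given error.

Choose increasing finite sets $F_j$ with dense union in $D_0$. Let $\Phi_j,K_j$ be given by Proposition 3.1 for $F_j$ and $1/j$. Choose a unital completely positive matrix valued map $\psi_j$ on $D_0$ so that $\Psi_j=(\psi_j\otimes\mathrm{id})\Phi_j$ is multiplicative and isometric on $F_j$ up to $1/j$. With $Q_j=1\otimes K_j$ we have
$$\|\operatorname{Ad}e^{itQ_j}\Psi_j(f)-\Psi_j(\gamma_t(f))\|\le1/j,\qquad f\in F_j,\ |t|\le1.\tag{3.2}$$

The map $\Psi=(\Psi_j)_j$ takes values in a product of matrix algebras. It is an injective homomorphism modulo the ideal $I$ of null sequences. Hence $B=\Psi(D_0)+I$ is a separable $C^*$-algebra, and
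$$0\longrightarrow I\longrightarrow B\longrightarrow D_0\longrightarrow0$$
has a completely positive splitting. Such a sequence stays exact under minimal tensor products [5, Section 3.7]. Since $I$ and $D_0$ are exact, the $3\times3$ lemma shows that $B$ is exact.

By (3.2) the group $(\operatorname{Ad}e^{itQ_j})_j$ preserves $B$ and induces $\gamma$ on $D_0$. It is strongly continuous on $I$. For $f\in F_J$ and $|t|\le1$, it moves the coordinates of $\Psi(f)$ with $j\ge J$ by at most $\|\gamma_t(f)-f\|+1/J$. It is therefore strongly continuous on $B$. In the periodic case every $Q_j$ has integer spectrum.

The coordinates of $B$ are the required representations. Evaluation at $1$ maps $D_0$ equivariantly onto $B_0$. ∎

## 4 Semicircular flows

From now on we treat two cases in parallel. Each is determined by a symmetric probability measure $\nu$ on $[-1,1]$, with Fourier transform $c(t)=\int e^{it\omega}d\nu(\omega)$.

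- In the *aperiodic case*, $\nu$ is normalized Lebesgue measure and $c(t)=(\sin t)/t$.
- In the *periodic case*, $\nu$ gives mass $1/2$ to each of $\pm1$ and $c(t)=\cos t$.

Put $n=1600$ and $\mathfrak h=L^2(\nu;\mathbb C^n)$. Let $u_t$ be multiplication by $e^{it\omega}$, and let $\xi_1,\dots,\xi_n$ be the constant functions given by the standard basis. They belong to the real subspace
$$\mathfrak h_{\mathbb R}=\{\xi:\xi(-\omega)=\overline{\xi(\omega)}\},$$
which is invariant under $u_t$ and on which the inner product is real.

Let $\mathcal F$ be the full Fock space over $\mathfrak h$, and $P$ the projection onto the vacuum. Write $e^{itN}=\bigoplus_{p\ge0}u_t^{\otimes p}$, so that $NP=0$. The left and right creation operators satisfy
$$[L(\xi),R(\zeta)]=0,\qquad [L(\xi)^*,R(\zeta)]=\langle\xi,\zeta\rangle P.\tag{4.1}$$

Let $B_0$ be the unital $C^*$-algebra generated by $L(\xi)+L(\xi)^*$ for $\xi\in\mathfrak h_{\mathbb R}$. It is separable. It is exact, because the operators $L(\xi)$ generate a nuclear Cuntz–Toeplitz algebra. The formula $\gamma_t=\operatorname{Ad}e^{itN}$ defines a flow on $B_0$, which is periodic in the periodic case. Set
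$$s_j=\tfrac12\big(L(\xi_j)+L(\xi_j)^*\big),\qquad b_j=\tfrac2n\big(R(\xi_j)+R(\xi_j)^*\big).$$
The $s_j$ are self-adjoint contractions in $B_0$. By (4.1) the $b_j$ commute with $B_0$.

**Proposition 4.1.** *The following estimates hold.*

1. $\sum_j\|b_j\|\le4$ *and* $\sum_j\|e^{isN}b_je^{-isN}-b_j\|\le4|s|$.
2. $\big\|\sum_j\gamma_t(s_j)b_j-c(t)P\big\|\le1/10$ *for all $t$.*
3. $\big\|\sum_jb_j\otimes a_j\big\|\le1/10$ *for any contractions $a_1,\dots,a_n$ in a matrix algebra.*

*Proof.* The first statement follows from $\|R(\xi)\|=\|\xi\|$ and $\|u_s-1\|\le|s|$.

If $v_1,\dots,v_n$ are isometries with orthogonal ranges and the $T_j$ are contractions, then
$$\Big\|\sum_jv_jT_j\Big\|^2=\Big\|\sum_jT_j^*T_j\Big\|\le n.\tag{4.2}$$
Both $L_j=L(u_t\xi_j)$ and $R_j=R(\xi_j)$ are such families. By (4.1),
$$n\sum_j\gamma_t(s_j)b_j=nc(t)P+\sum_jL_jR_j+\sum_jL_jR_j^*+\sum_jR_jL_j^*+\Big(\sum_jR_jL_j\Big)^*.$$
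Each of the last four terms has norm at most $\sqrt n$, and $4/\sqrt n=1/10$. This proves the second statement.

For the third, apply (4.2) to $\sum R_j\otimes a_j$ and to $\sum R_j\otimes a_j^*$. ∎

Let $B$ be obtained from $B_0$ by Proposition 3.2, and put $D=\operatorname{Cone}(B)$. We keep the letter $\gamma$ for all these flows. The algebra $D$ is separable and exact. Composing point evaluations with the representations of $B$ gives it a separating family of covariant matrix representations.

Evaluation at $1$, followed by the quotient map $B\to B_0$, is a representation $\sigma$ of $D$ on $\mathcal F$, and $\sigma\circ\gamma_t=\operatorname{Ad}e^{itN}\circ\sigma$. Lift $s_j$ to a self-adjoint contraction $\tilde s_j\in B$, and define $x_j\in D$ by $x_j(u)=u\tilde s_j$. Then
$$\sigma(\theta_{r,t}(x_j))=r\gamma_t(s_j).\tag{4.3}$$
Finally, fix self-adjoint $x_j'\in D$ in the domain of the generator, and a number $\beta\ge1$, such that
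$$\|x_j'-x_j\|<1/40,\qquad \|\delta(x_j')\|<\beta.\tag{4.4}$$

## 5 Inductive limits

We construct algebras $A_m=D\otimes M_{k_m}$, with $k_1=1$ and $k_{m+1}=d_mk_m$, and connecting maps
$$\varphi_m\otimes\mathrm{id}\colon D\otimes M_{k_m}\longrightarrow D\otimes M_{d_m}\otimes M_{k_m}.$$
These maps will be injective and will be treated as inclusions. In particular, the factors $M_{d_1},M_{d_2},\dots$ are commuting subalgebras of the limit. The flow on $A_m$ will be $\gamma_t\otimes\operatorname{Ad}e^{itH_m}$, where $H_m\in M_{k_m}$ is positive and $H_1=0$.

Suppose that $A_m$ and $H_m$ are defined, and fix a dense sequence in $A_m$. Let $\mathcal G_m\subset A_m$ consist of the first $m$ terms of each of the sequences fixed in $A_1,\dots,A_m$. We make three choices.

First, apply Proposition 3.1 to the set of matrix entries of elements of $\mathcal G_m$, with $\varepsilon=1/(mk_m^2)$. This gives $\Phi\colon D\to D\otimes M_k$ and $K\in M_k$.

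Second, choose a covariant matrix representation $\rho\colon D\to M_d$, with $Q\ge0$ and $d\ge k$, such that
$$\|(\rho\otimes\mathrm{id})(a)\|\ge\|a\|/2,\qquad a\in\mathcal G_m.\tag{5.1}$$
A large enough finite direct sum of members of the separating family will do. Put $M_{d_m}=M_{k+d}\otimes M_m$ and
$$\varphi_m(f)=\big(\Phi(f)\oplus(1\otimes\rho(f))\big)\otimes1_m,\qquad K_m=(K\oplus0)\otimes1_m,\qquad Q_m=(0\oplus Q)\otimes1_m.$$
Let $p_m\in M_{d_m}$ be the first diagonal matrix unit. It commutes with $\varphi_m(D)$, the corresponding entry of $\varphi_m(f)$ is $f$, and $Q_mp_m=0$.

Third, choose a positive integer $\lambda_m$, larger than the previous ones, so that $\lambda_m\ge8\|H_m\|$ and
$$14\kappa_m(k_2+1)\cdots(k_{m+1}+1)\le\frac{2^{-m}}{10},\qquad\text{where }\kappa_m=\frac{9m\beta C_g}{\lambda_m}.\tag{5.2}$$
Here $C_g$ is the absolute constant of Proposition A.2. The choice is possible because $k_{m+1}$ is already fixed. Put
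$$H_{m+1}=H_m+Q_m+\lambda_m(1-p_m).$$

We have $(\gamma_t\otimes\operatorname{Ad}e^{itQ_m})\circ\varphi_m=\varphi_m\circ\gamma_t$, and $p_m$ commutes with $A_m$ and $Q_m$. The flows on the $A_m$ are therefore compatible, and they define a flow $\alpha$ on
$$A=\overline{\bigcup_mA_m}.$$
In the periodic case every $H_m$ has integer spectrum, so $\alpha$ is periodic.

**Proposition 5.1.** *The algebra $A$ is separable, unital, exact and simple. It has a unique tracial state and absorbs the universal UHF algebra.*

*Proof.* The first three properties pass from the $A_m$ to $A$.

A nonzero closed ideal contains a nonzero element $a$ of some $A_l$. Choose $m\ge l$ and $a'\in\mathcal G_m$ with $\|a-a'\|<\|a\|/4$. By (5.1), the representation $\rho$ chosen at step $m$ satisfies $(\rho\otimes\mathrm{id})(a)\ne0$. Compressing $a\in A_{m+1}$ to the corresponding block gives a nonzero element of the ideal in $1\otimes M_{k_{m+1}}$. Hence the ideal contains $1$.

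Each $A_m$ has a tracial state, so $A$ has one by compactness. Two tracial states of $A$ restrict on $A_m$ to $\tau_m\otimes\operatorname{tr}$ and $\tau_m'\otimes\operatorname{tr}$. They agree on scalar matrices, so the condition $d\ge k$ gives $\|\tau_m-\tau_m'\|\le\frac12\|\tau_{m+1}-\tau_{m+1}'\|$. Iterating, we get $\tau_m=\tau_m'$.

Finally, the tensor factors $M_m$ in the definition of $\varphi_m$ split off from the inductive system. Thus $\bigotimes_mM_m$ is a tensor factor of $A$. This is the universal UHF algebra, which absorbs itself. ∎

**Proposition 5.2.** *The flow $\alpha$ is asymptotically inner.*

*Proof.* Put $W_m=K_m+Q_m$ and $h_m=W_m+H_m$. Throughout the proof $a\in\mathcal G_m$, $|t|\le1$ and $0\le u\le1$.

Apply Proposition 3.1 at time $(1-u)t$ to the matrix entries of $a$, and use the exact covariance of $\rho$. In $A_{m+1}=D\otimes M_{k_{m+1}}$ this gives
$$\big\|\big(\gamma_{ut}\otimes\operatorname{Ad}e^{it((1-u)K_m+Q_m+H_m)}\big)(a)-\alpha_t(a)\big\|\le1/m.\tag{5.3}$$
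Since $a\in\mathcal G_{m+1}$, the choices at the next step give in the same way
$$\big\|\operatorname{Ad}e^{itW_{m+1}}(a)-(\gamma_t\otimes\mathrm{id}_{M_{k_{m+1}}})(a)\big\|\le1/m.\tag{5.4}$$

Join $h_m$ to $h_{m+1}$ by the two segments
$$uW_{m+1}+(1-u)K_m+Q_m+H_m$$
and
$$W_{m+1}+u\lambda_m(1-p_m)+Q_m+H_m.$$
The element $W_{m+1}$ commutes with $M_{k_{m+1}}$, which contains all the other terms. For $h$ on the first segment, (5.4) at time $ut$ and (5.3) show that $\|\operatorname{Ad}e^{ith}(a)-\alpha_t(a)\|\le2/m$. On the second segment $\operatorname{Ad}e^{ith}(a)$ does not depend on $u$, since $p_m$ commutes with $a$ and with the other terms. So the same bound holds there.

The sets $\mathcal G_m$ increase and have dense union. Concatenating the segments therefore gives the required path. ∎

Let $\pi_m=\sigma\otimes\mathrm{id}$ be the representation of $A_m$ on $\mathcal F\otimes\mathbb C^{k_m}$. We write $b_j$ also for $b_j\otimes1$, which commutes with $\pi_m(A_m)$. The elements $x_j$ belong to $A_1=D$.

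**Proposition 5.3.** *There are real diagonal contractions $\Lambda_m(t)\in M_{k_m}$ such that*
$$\Big\|\sum_j\pi_m(\alpha_t(x_j))b_j-P\otimes\Lambda_m(t)\Big\|\le1/10.$$
*The first entry of $\Lambda_m(t)$ is $c(t)$, and every diagonal entry has the form $rc(t+t')$ with $r,t'$ independent of $t$. For $m<M$, the compression of $\Lambda_M(t)$ to the range of $p_m\cdots p_{M-1}$, identified with $\mathbb C^{k_m}$, is $\Lambda_m(t)$.*

*Proof.* By induction on $m$, the standard basis of $\mathbb C^{k_m}$ splits into two parts, with respect to which the inclusion $D\subset D\otimes M_{k_m}$ is block diagonal. On the first part it is diagonal with entries $\theta_{r,t'}$. On the second it is a homomorphism into scalar matrices.

Define $\Lambda_m(t)$ to have the entries $rc(t+t')$ on the first part and zero on the second. On the first part the estimate follows from (4.3) and Proposition 4.1(2). On the second it follows from Proposition 4.1(3). The remaining claims hold because the first entry of every $\varphi_l$ is the identity map. ∎

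## 6 Pointwise convergence of inner derivations

Let $\delta$ be the generator of $\alpha$. For a tuple $y=(y_1,\dots,y_n)$ of self-adjoint elements of $\operatorname{dom}\delta$, put
$$\Delta(y)=\inf_{h=h^*\in A}\ \max_j\|\delta(y_j)-i[h,y_j]\|.$$
Our main result is the following.

**Theorem 6.1.** *The flow $\alpha$ is an asymptotically inner flow on a separable, simple, unital, exact $C^*$-algebra that has a unique tracial state and absorbs the universal UHF algebra.*

1. *In the aperiodic case, $\Delta(y)>0$ whenever $\|y_j-x_j\|<1/40$ for all $j$. Consequently, $\delta$ is not approximately inner on any subspace that is dense in $A$.*
2. *In the periodic case, $\alpha_{2\pi}=\mathrm{id}$, and $\Delta(y)>0$ whenever $\|y_j-x_j\|<1/40$ and $\|\delta(y_j)\|<\beta$ for all $j$. Consequently, $\delta$ is not approximately inner on any core.*

*Proof.* The first sentence is the content of Propositions 5.1 and 5.2. For the rest we proceed as follows. We replace $y$ and $h$ by elements of one algebra $A_M$, where $M$ is not under our control. If $h$ nearly implements $\delta$ on $y$, then the top eigenvalues of $\sum_j\pi_M(\alpha_t(y_j))b_j$ move slowly. The energy gaps $\lambda_m$ let us pass this information down, one level at a time, to a level that depends only on the norms $\|\delta(y_j)\|$. At that level Proposition 5.3 shows that the top eigenvalue moves by a definite amount.

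Fix integers $1\le m_0\le M$. Let $y_1,\dots,y_n\in A_M\cap\operatorname{dom}\delta$ and $h\in A_M$ be self-adjoint, and assume that
$$\|y_j-x_j\|<1/40,\qquad \|\delta(y_j)\|<m_0\beta.\tag{6.1}$$
Put $\varepsilon=\max_j\|\delta(y_j)-i[h,y_j]\|$. On $\mathcal F\otimes\mathbb C^{k_M}$ consider the self-adjoint operators
$$Y(t)=\sum_j\pi_M(\alpha_t(y_j))b_j,\qquad N_M=N\otimes1+1\otimes H_M.$$
By Propositions 4.1(1) and 5.3,
$$\|Y(t)-P\otimes\Lambda_M(t)\|\le1/5,\qquad \|Y(t)\|\le6/5.\tag{6.2}$$
The group $e^{isN_M}$ implements $\alpha$ in the representation $\pi_M$. Since $\|y_j\|\le41/40$, Proposition 4.1(1) also gives
$$\|e^{isN_M}Y(t)e^{-isN_M}-Y(t)\|\le(4m_0\beta+5)|s|\le9m_0\beta|s|.\tag{6.3}$$

For $m_0\le m<M$ let $q_m=p_m\cdots p_{M-1}$, a diagonal projection of rank $k_m$ in $M_{k_M}$. It commutes with $H_M$. On its range $H_M$ acts as $H_m$, and so has spectrum in $[0,\lambda_m/8]$. On the complement we have $H_M\ge\lambda_m$.

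Let $\chi_m$ be the spectral projection of $N_M$ for $[-\lambda_m/2,\lambda_m/2]$. Put also $q_M=1$ and $\chi_M=1$. The $\chi_m$ increase with $m$, and $NP=0$ gives $\chi_m(P\otimes1)=P\otimes q_m$. Hence the operators $Y_m(t)=\chi_mY(t)\chi_m$ satisfy
$$\|Y_m(t)-P\otimes q_m\Lambda_M(t)\|\le1/5.\tag{6.4}$$

The operator $P\otimes q_m\Lambda_M(t)$ has rank at most $k_m$. Let $E_l$ denote the min-max values recalled in the appendix, and define continuous functions
$$\mu_{m,l}(t)=\max\{E_l(Y_m(t)),\,2/5\},\qquad 1\le l\le k_m+1.$$
By (6.4), for each $t$ their values are exactly the number $2/5$ and the points of the spectrum of $Y_m(t)$ above $2/5$. All such points are eigenvalues.

**Lemma 6.2.** *The functions $\mu_{M,l}$ are Lipschitz with constant $4\varepsilon$.*

*Proof.* The path $Y_M(t)=Y(t)$ is continuously differentiable in norm, with
$$Y'(t)=\sum_j\pi_M\big(\alpha_t(\delta(y_j))\big)b_j.$$
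The self-adjoint operator $h(t)=\pi_M(\alpha_t(h))$ commutes with every $b_j$. Therefore $\|Y'(t)-i[h(t),Y(t)]\|\le4\varepsilon$, and Proposition A.1 applies. ∎

The next lemma compares consecutive levels. It holds because eigenvectors with large eigenvalues are concentrated near the frequencies of the vacuum sector.

**Lemma 6.3.** *Let $m_0\le m<M$. For every $l$ and $t$ there is $l'$ such that*
$$|\mu_{m,l}(t)-\mu_{m+1,l'}(t)|\le7\kappa_m.$$

*Proof.* We suppress $t$. The value $2/5$ occurs at every level, so we may assume $\mu=\mu_{m,l}>2/5$. Choose a unit vector $v$ with $Y_mv=\mu v$. Then $\chi_mv=v$.

Let $g$ be the cutoff function of Proposition A.2, and put $G=g(N_M/\lambda_m)$. Then
$$G\chi_m=\chi_mG=G,\qquad (P\otimes q_m)(1-G)=0.$$
By (6.3) and Proposition A.2 we have $\|[G,Y]\|\le\kappa_m$, and hence also $\|[G,Y_m]\|\le\kappa_m$.

The vector $w=(1-G)v$ is annihilated by $P\otimes q_m$. Thus (6.4) gives $\|Y_mw\|\le\|w\|/5$. From the identity
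$$\mu w=Y_mw-[G,Y_m]v$$
we conclude that $\|w\|\le5\kappa_m$.

Now write $Yv=GYv+[Y,G]v+Yw$. Since $(\chi_{m+1}-\chi_m)G=0$, we obtain
$$\|(Y_{m+1}-\mu)v\|=\|(\chi_{m+1}-\chi_m)Yv\|\le\kappa_m+\tfrac65\cdot5\kappa_m=7\kappa_m.$$
Thus the spectrum of $Y_{m+1}$ contains a point $\mu'$ within $7\kappa_m$ of $\mu$. The number $\max\{\mu',2/5\}$ is one of the $\mu_{m+1,l'}$, and it is at least as close to $\mu$. ∎

**Lemma 6.4.** *If $T>0$ and $\|\Lambda_{m_0}(T)\|\le1/5$, then $\varepsilon\ge3/(40T)$.*

*Proof.* Define $a_M=0$ and $a_m=(k_{m+1}+1)(a_{m+1}+14\kappa_m)$ for $m_0\le m<M$. We claim that
$$|\mu_{m,l}(t)-\mu_{m,l}(s)|\le4\varepsilon|t-s|+a_m\tag{6.5}$$
for all $l,s,t$. For $m=M$ this is Lemma 6.2. The step from $m+1$ to $m$ follows from Lemma 6.3 and Proposition A.3.

By (5.2),
$$a_{m_0}=\sum_{m=m_0}^{M-1}14\kappa_m(k_{m_0+1}+1)\cdots(k_{m+1}+1)\le\frac1{10}.$$

The first entry of $\Lambda_{m_0}(0)$ is $1$. So (6.4) and Proposition 5.3 give $\mu_{m_0,1}(0)\ge4/5$. They also give $\|Y_{m_0}(T)\|\le2/5$, and hence $\mu_{m_0,1}(T)=2/5$. Substituting into (6.5), we get $2/5\le4\varepsilon T+1/10$. ∎

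The bound in Lemma 6.4 depends neither on $M$ nor on $h$, and this lets us return to $A$. The space $\bigcup_M(A_M\cap\operatorname{dom}\delta)$ is dense in $A$ and invariant under $\alpha$, so it is a core for $\delta$ [4, Corollary 3.1.7]. It is also closed under adjoints.

Any self-adjoint tuple $y$ in $\operatorname{dom}\delta$ satisfying (6.1) is therefore a limit, in the graph norm, of self-adjoint tuples that satisfy (6.1) and lie in some $A_M$. Any self-adjoint $h\in A$ is a norm limit of self-adjoint elements of the algebras $A_M$. Passing to the limit in Lemma 6.4 gives
$$\Delta(y)\ge\frac3{40T}\qquad\text{whenever (6.1) holds, }T>0\text{ and }\|\Lambda_{m_0}(T)\|\le1/5.\tag{6.6}$$

In the aperiodic case, given $y$ with $\|y_j-x_j\|<1/40$, choose $m_0$ so large that (6.1) holds. Since $c(t)\to0$ as $t\to\infty$, we have $\Lambda_{m_0}(T)\to0$ as $T\to\infty$. Thus (6.6) gives $\Delta(y)>0$. If $\delta$ were approximately inner on a dense subspace, we could choose elements of that subspace within $1/40$ of the $x_j$. Their real parts would form such a tuple $y$ with $\Delta(y)=0$, a contradiction.

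In the periodic case take $m_0=1$ and $T=\pi/2$. Then $\Lambda_1(T)=\cos T=0$, and (6.6) gives $\Delta(y)>0$ for the stated tuples. If $\delta$ were approximately inner on a core, we could approximate the elements $x_j'$ of (4.4) from that core in the graph norm. The real parts of close enough approximants would satisfy (6.1) with $m_0=1$ and have $\Delta(y)=0$. This contradiction proves the theorem. ∎

Replacing $\delta$ by $\delta+i[b,\cdot\,]$, with $b\in A$ self-adjoint, changes neither the domain nor the function $\Delta$, and it gives an equivalent graph norm. The conclusions about dense subspaces and cores therefore hold for all inner perturbations of these flows as well.

## A Appendix

We collect here three elementary facts used in Section 6.

For a bounded self-adjoint operator $Y$ on an infinite-dimensional Hilbert space, the min-max values are
$$E_l(Y)=\inf_{\operatorname{codim}V<l}\ \sup_{v\in V,\ \|v\|=1}\langle v,Yv\rangle,$$
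where $V$ runs over closed subspaces. They are invariant under unitary conjugation, and $|E_l(Y)-E_l(Z)|\le\|Y-Z\|$.

Suppose that $Y$ is within $b$ of a self-adjoint operator of rank at most $k$. Then $E_{k+1}(Y)\le b$, and the essential spectrum of $Y$ lies in $[-b,b]$. By the min-max principle, the spectrum of $Y$ above $b$ consists of eigenvalues, and these are exactly the numbers among $E_1(Y),\dots,E_k(Y)$ that exceed $b$.

**Proposition A.1.** *Let $Y(t)$ and $h(t)$ be paths of bounded self-adjoint operators, respectively continuously differentiable and continuous in norm. If $\|Y'(t)-i[h(t),Y(t)]\|\le\varepsilon$ for all $t$, then every function $E_l(Y(t))$ is Lipschitz with constant $\varepsilon$.*

*Proof.* Let $U(t)$ be the unitary solution of $U'=ihU$ with $U(0)=1$. Then
$$(U^*YU)'=U^*(Y'-i[h,Y])U$$
has norm at most $\varepsilon$, and $E_l(Y)=E_l(U^*YU)$. ∎

Fix a smooth function $g\colon\mathbb R\to[0,1]$ that equals $1$ on $[-1/8,1/8]$ and is supported in $[-1/2,1/2]$. Write $g(x)=\int\hat g(s)e^{isx}ds$, and put $C_g=\int|s\hat g(s)|\,ds$.

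**Proposition A.2.** *Let $N$ be self-adjoint and $Y$ bounded, with $\|e^{isN}Ye^{-isN}-Y\|\le b|s|$ for all $s$. Then $\|[g(N/\lambda),Y]\|\le C_gb/\lambda$ for every $\lambda>0$.*

*Proof.* We have $[g(N/\lambda),Y]=\int\hat g(s)[e^{isN/\lambda},Y]\,ds$ as a strong integral. The commutator under the integral has norm at most $b|s|/\lambda$. ∎

The last statement says that a continuous curve which stays near finitely many slow curves is itself slow, up to an additive error.

**Proposition A.3.** *Let $f,f_1,\dots,f_k$ be continuous real functions on $\mathbb R$, and let $\varepsilon,a,\eta\ge0$. Suppose that*
$$|f_l(t)-f_l(s)|\le\varepsilon|t-s|+a\quad\text{for all }l,s,t,\qquad \min_l|f(t)-f_l(t)|\le\eta\quad\text{for all }t.$$
*Then $|f(t)-f(s)|\le\varepsilon|t-s|+k(a+2\eta)$ for all $s,t$.*

*Proof.* Let $s<t$. The closed sets $I_l=\{u\in[s,t]:|f(u)-f_l(u)|\le\eta\}$ cover $[s,t]$. Put $s_0=s$. If $s_p<t$, one of the sets $I_l$ contains a sequence strictly decreasing to $s_p$, and so contains $s_p$. Let $s_{p+1}>s_p$ be the maximum of that set.

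No index $l$ is used twice, so we reach $t$ in at most $k$ steps. At each step
$$|f(s_{p+1})-f(s_p)|\le\varepsilon(s_{p+1}-s_p)+a+2\eta.$$
Adding these inequalities gives the result. ∎
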